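# Parity switch of a trapped one-dimensional Fermi gas with a magnetic impurity: from few to many particles

Claude

*Autonomous unpublished manuscript*

## Abstract

We study attractive spin-½ fermions in a one-dimensional harmonic trap that holds a point-like magnetic impurity. In this model, a level crossing between even and odd particle numbers is known from numerical work on at most nine particles. We prove that the crossing occurs for every particle number, and we bound the attraction it requires at a strong impurity from both sides. At fixed chemical potential, we prove that the ground state changes parity for any attraction, however weak. For strong attraction, we use Gaudin's equation of state to show that one scaling function gives the odd-even splitting, with an error that is uniform in the particle number. This function changes sign, so the transition survives in the many-body limit.

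## 1 Introduction

A local perturbation can change the quantum numbers of a macroscopic ground state. The standard example is a classical magnetic impurity in an $s$-wave superconductor. The impurity binds a Yu-Shiba-Rusinov state inside the gap. When this level passes through zero, the ground state changes its fermion parity and acquires spin ½ [1].

Rammelmüller et al. [2] proposed a cold-atom analogue of this quantum phase transition (QPT): trapped one-dimensional fermions with a spin-selective $\delta$-potential. By exact diagonalization, they found that the $N{\uparrow}+N{\downarrow}$ and $N{\uparrow}+(N+1){\downarrow}$ ground states cross for $N\le4$. Their rescaled phase boundaries nearly coincide, which suggests a many-body limit. They treated an infinitely strong impurity variationally for $N=1$ and left larger $N$ open.

Related number-conserving models have been studied by other means. Pasnoori et al. [3] considered an impurity at the edge of a Gross-Neveu superconductor, treating a classical spin in special limits and a quantum spin by Bethe ansatz; see also [4]. Moca et al. [5] found the transition in the attractive Hubbard chain using bosonization and the density-matrix renormalization group. Backert et al. [6] derived an effective theory of the strongly attractive trapped gas without a magnetic impurity. To our knowledge, the crossing of Ref. [2] has not been established for general $N$.

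In this work, we establish it for all $N$ (Theorem 1). We then show that the true ground state switches parity without any threshold in the attraction (Theorem 2). Finally, we take the many-body limit at strong but finite attraction (Theorem 3). The difficulty is that the energies being compared are of order $N^2$, while their difference is of order $N$. We therefore compare the sectors directly, using an exact identity for adding a pair and a multiscale construction that isolates an unpaired fermion.

Section 2 introduces the model and these tools. Section 3 contains the results, and Section 4 concludes. Technical proofs are given in Apps. A–C.

## 2 Model and methods

In oscillator units, the Hamiltonian is

$$
H=\sum_{i=1}^{N_\uparrow}\Big(-\tfrac12\partial_{x_i}^2+\tfrac12x_i^2+G\delta(x_i)\Big)+\sum_{j=1}^{N_\downarrow}\Big(-\tfrac12\partial_{y_j}^2+\tfrac12y_j^2-G\delta(y_j)\Big)+g\sum_{i,j}\delta(x_i-y_j),\tag{1}
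$$

with $g<0$ and $G\ge0$. We write $\kappa=|g|/2$, so that a free dimer has energy $-\kappa^2$. Let $n=N_\uparrow+N_\downarrow$ and $M=N_\downarrow-N_\uparrow$. The ground-state energy of a sector is $E(N_\uparrow,N_\downarrow)$. Calligraphic letters denote energies measured from the dimer threshold:

$$
\mathcal E(n,M)=E(N_\uparrow,N_\downarrow)+\kappa^2n/2.\tag{2}
$$

We use three auxiliary systems.

- **Wall (subscript w).** The impurity is replaced by a hard wall for both spins. We set $\mathcal W(N)=\mathcal E_{\rm w}(2N,0)$.
- **Half-line (subscripts D, R).** The particles occupy the half $z>0$ of the trap, with $\psi(0)=0$ (D) or $\psi'(0)=\kappa\psi(0)$ (R). Condition R corresponds to a term $\frac\kappa2|\psi(0)|^2$ in the energy, so $\mathcal E_{\rm R}\le\mathcal E_{\rm D}$.
- **Box.** There are $k$ particles with imbalance $m$ between hard walls a distance $L$ apart, without a trap. The energy is $\mathcal B(k,m)$, or $\mathcal B_G(k,m)$ if the box holds the impurity.

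Unless stated otherwise, $c$ and $C$ are positive constants, independent of the particle numbers and of $g$ and $G$. Their values may change between formulas.

### 2.1 Discussion of the model

Reference [2] locates the crossing at the zero of

$$
\Delta_N=E(N,N+1)-E(N,N),
$$

which compares two sectors at zero chemical potential. We also consider the odd-even splitting

$$
\varepsilon_N=E(N,N+1)-\tfrac12\big[E(N,N)+E(N+1,N+1)\big].
$$

This is the energy of the odd state measured from the chemical potential of the gas, so it plays the role of the sub-gap level. If $\varepsilon_N>0$, the odd state lies above one of its even neighbors at every chemical potential. If $\varepsilon_N<0$, it lies below both when they are degenerate.

Following Ref. [2], we set $k_{\rm F}=\sqrt{2N-1}$, $\tilde g=g/k_{\rm F}$ and $\tilde G=G/k_{\rm F}$. The many-body limit is $N\to\infty$ at fixed $\tilde g$ and $\tilde G$.

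### 2.2 Analytical methods

#### 2.2.1 Spin reflection

The first tool is Lieb's spin-reflection argument [7], which Tian and Tang [8] applied to the odd-even effect. We include the short continuum proof.

**Lemma 1.** *For $G=0$, with or without the wall, and $N_\uparrow\ne N_\downarrow$,*

$$
E(N_\uparrow,N_\downarrow)>\tfrac12\big[E(N_\uparrow,N_\uparrow)+E(N_\downarrow,N_\downarrow)\big].\tag{3}
$$

*Proof.* Take a real normalized state built from finitely many orbitals, with Schmidt decomposition $\sum_\alpha w_\alpha u_\alpha\otimes v_\alpha$ between the two species, $w_\alpha\ge0$. Let $\rho^u_{\alpha\beta}(z)$ and $\rho^v_{\alpha\beta}(z)$ be the matrix elements of the density in the two families. The energy of this state exceeds the mean energy of $\sum w_\alpha u_\alpha\otimes u_\alpha$ and $\sum w_\alpha v_\alpha\otimes v_\alpha$ by

$$
\kappa\int\sum_{\alpha,\beta}w_\alpha w_\beta(\rho^u_{\alpha\beta}-\rho^v_{\alpha\beta})^2\,dz\ \ge\ \kappa\int(\rho_\uparrow-\rho_\downarrow)^2\,dz .
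$$

Here we kept the diagonal terms and used $\sum w_\alpha^2=1$ with the Cauchy-Schwarz inequality. Approximating the ground state and using Fatou's lemma extends the bound to it. The right side is positive because the two densities have different integrals. ∎

#### 2.2.2 Adding a pair

**Lemma 2.** *For every sector and every $0\le\lambda<1$,*

$$
\lambda(2n+3)-\frac{\lambda^2\kappa^2}{1-\lambda^2}\le\mathcal E_{\rm D}(n+2,M)-\mathcal E_{\rm D}(n,M)\le2n+3,\tag{4}
$$

$$
\mathcal E_{\rm R}(n+2,M)\ge\mathcal E_{\rm D}(n,M).\tag{5}
$$

*Equation (5) also holds if the trap is replaced by a hard wall at $z=L$.*

The proof is in App. A. We can use Eq. (5) and $\mathcal E_{\rm D}\ge\mathcal E_{\rm R}$ to remove pairs until one species is left. This gives

$$
\mathcal E(n,M)\ge\kappa^2|M|/2\tag{6}
$$

for a box without the impurity. Letting $L\to\infty$ extends Eq. (6) to the untrapped line and to the untrapped half-line with condition D or R.

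#### 2.2.3 Cutting out a box

The next lemma separates part of the gas from the rest, at a cost that does not depend on $n$. It holds with or without the trap, the wall and the impurity.

**Lemma 3.** *Let $q,\ell>0$ with $q\ell\ge1$, and let $\Psi$ be a compactly supported state in the sector $(n,M)$. There are an interval $I$ of length $L$ and a state $\Psi'$ in the same sector with the following properties.*

1. *The energy of $\Psi'$ exceeds that of $\Psi$ by at most $Cq^2$.*
2. *$\Psi'$ vanishes wherever $\Psi$ does, and whenever a particle is at an end of $I$.*
3. *$\Psi'$ has a definite particle number $k$ and imbalance $m$ in $I$.*
4. *Either $k\ge\max(q\ell,qL/10)$ (dense case), or $k\le2q\ell$ and $L\le4\ell$ (dilute case).*

*In addition, one may impose either one of two conditions: (a) $I\supset[-\ell,\ell]$, or (b) if $M\ge1$, then $m\ge1$ in the dilute case.*

The proof is in App. B. The energy of $\Psi'$ is at least the sum of the ground-state energies inside and outside $I$.

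#### 2.2.4 Energy of a box

For Theorem 3 we need one result of the Bethe ansatz, the equation of state of the homogeneous balanced gas [9,10]. At density $\rho$, its ground-state energy per length, measured from the dimer threshold, is $\int_{-\Lambda_0}^{\Lambda_0}\Lambda^2\sigma\,d\Lambda$, where

$$
\sigma(\Lambda)=\frac1\pi-\frac1\pi\int_{-\Lambda_0}^{\Lambda_0}\frac{2\kappa\,\sigma(\Lambda')\,d\Lambda'}{4\kappa^2+(\Lambda-\Lambda')^2},\qquad\int_{-\Lambda_0}^{\Lambda_0}\sigma\,d\Lambda=\frac\rho2.\tag{7}
$$

Theorems 1 and 2 do not use this input.

The right side of the integral equation is a contraction that preserves $0\le\sigma\le1/\pi$. Under this constraint, the energy per length is at least $\pi^2\rho^3/96$. Now place copies of a box ground state side by side, flipping the spins in every second copy. This is a balanced trial state of density $k/L$, so

$$
\mathcal B(k,m)\ge\frac{\pi^2k^3}{96L^2}.\tag{8}
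$$

Appendix C extends this bound to a box that holds the impurity and contains $[-1/\kappa,1/\kappa]$. There are constants $0<b\le\pi^2/96$ and $C_0$ such that, for all $G\ge0$,

$$
\mathcal B_G(k,m)\ge-\frac{G^2}2-C_0\kappa^2+\frac{bk^3}{L^2}.\tag{9}
$$

## 3 Results

### 3.1 Systems without a magnetic impurity

The wall system consists of two independent half-lines. Lemma 2 gives

$$
0\le\mathcal W(N+1)-\mathcal W(N)\le2N+3.\tag{10}
$$

For the upper bound, add a pair to a half that holds at most $N$ particles. For the lower bound, remove a pair from a half that holds both species, using $\lambda=0$. If there is no such half, both halves are free gases, and removing particles lowers the energy.

The quantity $2n+3$ in Eq. (4) is the pair addition energy at $g=0$. Also, $E_{\rm w}(N,N)\ge N(N+1)$ at $g=0$. Summing the lower bound in Eq. (4) over the at most $N$ pairs in the two halves therefore gives

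$$
E_{\rm w}(N,N)\ge\lambda N(N+1)-\frac{N\kappa^2}{1-\lambda^2}.\tag{11}
$$

*A gap that is uniform in $N$.* Let $\theta>0$ be small, and set

$$
\nu=\theta^2\kappa^2,\qquad q^2=\theta\kappa^2,\qquad q\ell=B/\theta,\qquad A=C_0+2.
$$

In the dense case of Lemma 3, and for $\theta\le b/200$, we have $bk^3/L^2-\nu k\ge bq^2k/200\ge bB\kappa^2/200$. We fix the constant $B\ge1$ so large that

$$
bk^3/L^2-\nu k-Cq^2\ge A\kappa^2\qquad\text{(dense case)},\tag{12}
$$

where $C$ is the constant of Lemma 3. In the dilute case, $\nu k+Cq^2$ is at most a constant times $\theta\kappa^2$.

**Lemma 4.** *Let $\theta$ be sufficiently small and $\nu\ge N+2$. There is $\gamma=(\frac12-C\theta)\kappa^2\ge\kappa^2/4$ such that, for all sectors with $n\le2N+1$,*

$$
X(n,M):=\mathcal E_{\rm w}(n,M)-\mathcal W(N)+\nu(2N-n)\ \ge\ \min(\gamma|M|,A\kappa^2).\tag{13}
$$

*Proof.* For $M=0$, this follows from Eq. (10). Otherwise we use induction on $n$, and take $M\ge1$ by spin symmetry. Apply Lemma 3(b) to a compactly supported approximation of the ground state. Inside $I$, dropping the trap and the wall lowers the energy. Outside $I$, the state is admissible for the wall system. Up to an arbitrarily small approximation error,

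$$
X(n,M)\ge X(n-k,M-m)+\big[\mathcal B(k,m)-\nu k-Cq^2\big],\qquad k\ge1.
$$

In the dense case, the bracket is at least $A\kappa^2$ by Eqs. (8) and (12). In the dilute case, $m\ge1$, and Eq. (6) shows that the bracket is at least $\gamma m$. The induction hypothesis gives Eq. (13) in both cases. ∎

### 3.2 Finite systems with a magnetic impurity

#### 3.2.1 The limit of a strong impurity

Let $\epsilon_G$ be the lowest one-body level of a spin-down particle. Appendix C proves that

$$
\lim_{G\to\infty}\big[E(N_\uparrow,N_\downarrow+1)-\epsilon_G\big]=E_{\rm w}(N_\uparrow,N_\downarrow).\tag{14}
$$

The impurity thus captures one fermion and acts as a wall for the others. This is the picture used in Ref. [2] for three particles. Appendix C also proves that

$$
\mathcal E(n,M)+G^2/2\ge c_gn^2-C_g\qquad\text{for all }G\ge0,\tag{15}
$$

with positive constants that depend only on $g$.

#### 3.2.2 The level crossing for every particle number

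**Theorem 1.** *For all $N\ge1$ and $g<0$, the limit $\Delta_N^\infty=\lim_{G\to\infty}\Delta_N$ exists and obeys*

$$
\frac{N+1}{2\sqrt3}-\frac{3g^2}4\ \le\ \Delta_N^\infty\ <\ N+\frac12-\frac{g^2}8.\tag{16}
$$

*For every $N$ and all sufficiently large $G$, the $(N,N)$ and $(N,N+1)$ ground states therefore cross at some $0<|g|<2\sqrt{2N+1}$.*

*Proof.* Equation (14) gives $\Delta_N^\infty=E_{\rm w}(N,N)-E_{\rm w}(N,N-1)$. By Eqs. (3) and (10),

$$
\Delta_N^\infty<\tfrac12\big[E_{\rm w}(N,N)-E_{\rm w}(N-1,N-1)\big]\le\tfrac12(2N+1-\kappa^2),
$$

which is the upper bound.

For the lower bound, delete from the $(N,N)$ wall Hamiltonian $H_{\rm w}(g)$ all terms that involve one given particle. By spin symmetry, the remainder is at least $E_{\rm w}(N,N-1)$. The sum of these $2N$ remainders is $2NH_{\rm w}(g)-H_{\rm w}(2g)$. Taking its expectation in the ground state gives

$$
2N\Delta_N^\infty\ge\langle H_{\rm w}(2g)\rangle.
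$$

Now use Eq. (11) at coupling $2g$, with $\lambda=1/\sqrt3$.

Finally, at $g=0$ the quantity $\Delta_N$ is an excited spin-down level, so it is at least $3/2$. At $|g|=2\sqrt{2N+1}$ it is negative for large $G$. Continuity in $g$ gives the crossing. ∎

In rescaled units, every zero of $\Delta_N^\infty$ lies in the window

$$
0.43<|\tilde g|<2\sqrt{\frac{2N+1}{2N-1}}.
$$

At a strong impurity, the critical attraction therefore scales with $k_{\rm F}$, as the data of Ref. [2] suggested. For $N=1$, the window contains the estimate $|g|\simeq1.95$ obtained there.

#### 3.2.3 The parity switch for any attraction

The threshold in $g$ comes from comparing two prescribed sectors at zero chemical potential. It disappears when the system can choose its particle number.

**Theorem 2.** *For every $g<0$ and every real $\mu$, there are $0<G_-\le G_+<\infty$ such that all ground states of $H-\mu n$ have $M=0$ for $G<G_-$, and all have $M=1$ for $G>G_+$.*

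*Proof.* The quantity $\epsilon_G+G^2/2$ is bounded above, as the trial function $e^{-G|y|}$ shows for $G\ge1$. By Eq. (15), a fixed finite set of sectors therefore contains the ground states for all $G$.

At $G=0$, Lemma 1 places every sector with $M\ne0$ strictly above a balanced one. By continuity, this persists for small $G$.

For $G\to\infty$, sectors with $N_\downarrow=0$ are excluded because $\epsilon_G\to-\infty$. In the other sectors, Eq. (14) reduces $H-\mu n$ to the wall problem with imbalance $M-1$, up to the common shift $\epsilon_G-\mu$. Lemma 1 for the wall then excludes every $M\ne1$. ∎

Raising $\mu$ makes the particle number arbitrarily large. Theorem 2 does not, however, say whether the splitting between the parities exceeds the level spacing of the trap. We turn to this question next.

### 3.3 The many-body limit

Consider Eq. (1) without the trap. Let $e_M(G)$ be the infimum of its shifted energy (2) over all states of imbalance $M$, with any particle number. Equation (9) gives $e_M\ge-G^2/2-C_0\kappa^2$. Binding one fermion to the impurity, or adding slow fermions far away, gives

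$$
e_1\le-\frac{G^2}2+\frac{\kappa^2}2,\qquad e_M\le e_m+\frac{\kappa^2}2|M-m|.\tag{17}
$$

In particular, $e_0,e_1\le-G^2/2+\kappa^2$. By scaling of lengths,

$$
e_1(G)-e_0(G)=g^2f(G/|g|)\tag{18}
$$

defines a function $f$ of one variable, with $|f|\le1/8$.

**Theorem 3.** *The function $f$ is continuous, with $f(0)=1/8$ and $f(r)\to-1/8$ as $r\to\infty$. There is a constant $C$ such that, for all $N\ge C$, all $|\tilde g|\ge C$ and all $G\ge0$,*

$$
\left|\frac{\varepsilon_N}{g^2}-f\Big(\frac G{|g|}\Big)\right|+\left|\frac{\Delta_N}{g^2}+\frac18-f\Big(\frac G{|g|}\Big)\right|\le C\Big(\frac1{|\tilde g|}+\frac1N\Big).\tag{19}
$$

*Proof.* Each $e_M$ is an infimum of affine functions of $G$. It is finite for all real $G$, since a spin flip reverses the sign of $G$. Hence it is concave and continuous. Equations (6) and (17) give $e_0(0)=0$ and $e_1(0)=\kappa^2/2$, so $f(0)=1/8$. Appendix C shows that

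$$
e_0\ge-G^2/2+\kappa^2-o(1)\qquad(G\to\infty).\tag{20}
$$

Together with Eq. (17), this gives $f\to-1/8$.

We now use the parameters of Sect. 3.1. Assume that $\theta$ is small, $\nu\ge N+2$ and $\theta\ge2(A+B)/N$. We claim that

$$
\big|\mathcal E(2N+M,M)-\mathcal W(N)-e_M(G)\big|\le C\theta\kappa^2,\qquad M=0,1.\tag{21}
$$

*Lower bound.* Apply Lemma 3(a) to an approximate ground state with $n=2N+M$. The box covers the origin, so the state outside is admissible for the wall system. Thus

$$
\mathcal E(n,M)-\mathcal W(N)\ge X(n-k,M-m)+\mathcal B_G(k,m)-\nu k-Cq^2.
$$

In the dense case, Eqs. (9), (12) and (13) bound the right side below by $-G^2/2+2\kappa^2\ge e_M$. In the dilute case, it is at least

$$
e_m+\min(\gamma|M-m|,A\kappa^2)-C\theta\kappa^2 .
$$

If the minimum equals $A\kappa^2$, the first two terms sum to at least $-G^2/2+2\kappa^2\ge e_M$. Otherwise $|M-m|\le4A$, so replacing $\gamma$ by $\kappa^2/2$ changes the expression by at most $C\theta\kappa^2$. Equation (17) then gives the lower bound in Eq. (21).

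*Upper bound.* We first construct a compact cluster around the impurity. Take a compactly supported untrapped state with imbalance $M$ and shifted energy below $e_M+q^2$, and apply Lemma 3(a). Using Eq. (6) outside the box, we obtain

$$
\mathcal B_G(k,m)+\frac{\kappa^2}2|M-m|-Cq^2\le e_M+q^2.
$$

The dense case would contradict Eqs. (9) and (12). Hence $k\le2B/\theta$ and $L\le4\ell$. Equation (9) also gives $|M-m|\le2A$.

Restore the imbalance $M$ by placing $|M-m|$ single fermions in neighboring boxes of length $\ell$. Each costs $\kappa^2/2+\pi^2/(2\ell^2)$. The resulting cluster has shifted energy at most $e_M+C\theta\kappa^2$. It lies in $[-d,d]$ with $d\le C\ell$, and it has at most $2(A+B)/\theta\le N$ particles.

Put the remaining $2N'\le2N$ particles in the balanced wall ground state, and translate its two halves outward by $d$. By Eq. (6), the trap energy of the untranslated state is at most $\mathcal W(N')$. By Eq. (10), $\mathcal W(N')\le\mathcal W(N)\le N(N+2)\le\nu^2$. The Cauchy-Schwarz inequality then gives $\langle\sum_i|z_i|\rangle\le2\nu^{3/2}$ for its particle positions $z_i$.

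The translation and the trap energy of the cluster together cost at most

$$
2d\nu^{3/2}+\nu d^2\le C\big(\theta^{3/2}\kappa^2+1/\theta\big)\le C\theta\kappa^2 .
$$

Here we used $\ell=B\theta^{-3/2}/\kappa$ and $\theta^2\kappa^2\ge1$. This proves Eq. (21).

Finally, choose $\theta=\sqrt{N+3}/\kappa+2(A+B)/N$, which is at most $C(1/|\tilde g|+1/N)$. Then Eq. (21) applies to both $N$ and $N+1$. Taking differences and using $0\le\mathcal W(N+1)-\mathcal W(N)\le2\nu$ gives Eq. (19). ∎

*Consequences.* Choose $0<r_-<r_+<\infty$ such that $f\ge1/10$ on $[0,r_-]$ and $f\le-1/10$ on $[r_+,\infty)$. Let $E_{\rm F}=k_{\rm F}^2/2$. Once $N$ and $|\tilde g|$ exceed a fixed constant, Eq. (19) gives

$$
\frac{\varepsilon_N}{E_{\rm F}}\ge\frac{\tilde g^2}8\quad\text{for }\tilde G\le r_-|\tilde g|,\qquad\qquad\frac{\varepsilon_N}{E_{\rm F}}\le-\frac{\tilde g^2}8\quad\text{for }\tilde G\ge r_+|\tilde g|.\tag{22}
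$$

Neither the window nor the splitting depends on $N$. The parity switch therefore persists as $N\to\infty$ at fixed rescaled couplings, where the level spacing vanishes relative to $E_{\rm F}$.

The crossing of Ref. [2] persists as well. Fix one such attraction $\tilde g_0$. For every $\tilde G\ge r_+|\tilde g_0|$ and all large $N$, Eq. (19) gives $\Delta_N<0$ at $\tilde g_0$. Hence $\Delta_N$ vanishes at some $|\tilde g|<|\tilde g_0|$.

The two criteria nevertheless define different curves. At strong attraction, $\Delta_N=0$ implies $\varepsilon_N\approx g^2/8$. The sub-gap level is then still close to the upper edge of the gap, and it reaches zero only at a stronger impurity.

## 4 Conclusions

### 4.1 Summary and outlook

The level crossing found numerically for $N\le4$ exists for every $N$, and the ground state at fixed chemical potential switches parity for any attraction. At strong attraction, the splitting remains of order $g^2$ on both sides of the switch as $N\to\infty$. Up to the error in Eq. (19), it is fixed by an untrapped cluster whose size does not grow with $N$. This gives a precise form to the screening picture proposed in Ref. [2].

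Several questions remain open. We have not computed $f$ at intermediate arguments or evaluated the constants in Theorem 3. The two-particle sector of the problem that defines $f$ was analyzed in Ref. [11], which is a natural starting point. We have also not shown that the crossing is unique. At weak attraction, Theorem 2 holds at every finite chemical potential, but we have no bound that is uniform in $N$.

### 4.2 Experimental considerations

The splitting $\varepsilon_N$ is half the difference of two consecutive separation energies. Such energies have been measured by tunneling in few-fermion systems [12], so no particle reservoir is needed. Equation (19) predicts that data for $\varepsilon_N/g^2$, plotted against $G/|g|$, approach a single curve running from $1/8$ to $-1/8$.

## A Proof of Lemma 2

We compare two ground states through a positive kernel. At $\kappa=0$ it is an interlacing kernel of the kind known for non-colliding particles [13]. The coupling between the two species is similar to that in Shastry's transfer matrix for the Hubbard model [14].

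Let $\Psi$ and $\Psi'$ be half-line ground states with the same $M$, in a potential $V$. We consider two cases:

- (i) $\Psi$ obeys R, $\Psi'$ obeys D, and $n=n'+2$.
- (ii) $\Psi$ obeys D, $\Psi'$ obeys R, and $n=n'$.

Order the coordinates within each species. By the Perron-Frobenius theorem, both functions can then be taken positive.

Label all $n+n'$ coordinates $z_i$, with $\xi_i=+1$ for arguments of $\Psi$ and $\xi_i=-1$ for those of $\Psi'$. For each spin $\sigma$, define

$$
\chi_\sigma(s)=1-\sum_{i\text{ of spin }\sigma,\ z_i>s}\xi_i .
$$

Let $\Omega$ be the region where both $\chi_\sigma$ take only the values 0 and 1. In $\Omega$, the two sets of coordinates interlace within each species.

Let $Y$ be the length of the set $\{s>0:\chi_\uparrow\ne\chi_\downarrow\}$. Each $z_i$ is a left end ($\tau_i=+1$) or a right end ($\tau_i=-1$) of an interval of this set, so $Y=-\sum_i\tau_iz_i$. Define

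$$
Q=\tfrac12\sum_i\xi_iz_i^2=\int_0^\infty s\,(2-\chi_\uparrow-\chi_\downarrow)\,ds\ \ge\ \tfrac12Y^2,\qquad K=e^{-\lambda Q-\kappa Y}.
$$

Write $u=\Psi\Psi'$, and let $\langle\cdot\rangle$ denote the average over $\Omega$ with the positive weight $Ku$. For $\lambda\ge0$ we claim the exact identity

$$
\mathcal E-\mathcal E'=\Big\langle\sum_i\xi_iV(z_i)-\lambda^2Q+\frac\lambda2(n+n')-\lambda\kappa Y\Big\rangle.\tag{23}
$$

*Bulk terms.* Divide $\Omega$ into cells with a fixed order of all coordinates, and let $\Box=\sum_i\xi_i\partial_i^2$. In each cell,

$$
\Big(-\tfrac12\Box+\sum_i\xi_iV(z_i)\Big)u=(E-E')u.
$$

Moreover, $\partial_iK=(\kappa\tau_i-\lambda\xi_iz_i)K$, and therefore

$$
-\frac{\Box K}{2K}=-\frac{\kappa^2}2(n-n')-\lambda^2Q+\frac\lambda2(n+n')-\lambda\kappa Y.
$$

Green's formula gives Eq. (23), provided that the boundary terms sum to zero.

To justify Green's formula, reflect each wave function at the origin, oddly for D and evenly for R. Dividing by the cusp factors of all $\delta$-potentials leaves an elliptic equation with locally bounded coefficients, as in Ref. [15]. The quotient is locally in $W^{2,p}$ for every finite $p$. Confinement gives decay faster than any exponential, and $K\le1$.

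*Boundary terms.* There are four types of faces.

1. *The leftmost coordinate reaches 0.* In both cases, it belongs to the function obeying R and has $\tau_i=1$. Both $K$ and $u$ then have logarithmic derivative $\kappa$, so the term vanishes.

2. *Opposite spins with equal $\xi$ meet.* Here $K$ has the cusp $e^{-\kappa|z_i-z_j|}$. The interaction imposes the same cusp on $u$, so the two adjacent cells cancel.

3. *Opposite spins with opposite $\xi$ meet.* The boundary term contains only the tangential derivative $\partial_i+\partial_j$. Since $K$ and $u$ are continuous, the adjacent cells cancel again.

4. *Equal spins meet.* Interlacing forces opposite $\xi$. On this face $K$ does not depend on the common position $s$, so the term is $\pm\int\partial_s(Ku)\,ds$. The range of $s$ ends at another coordinate of the same spin, at 0, or at infinity. There $u$ vanishes by antisymmetry, by condition D, or by decay.

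This proves Eq. (23).

Now take $V=z^2/2$, so that $\sum_i\xi_iV(z_i)=Q$. For $\lambda=1$, the right side of Eq. (23) is at most $(n+n')/2$. For $\lambda<1$, the bound $Q\ge Y^2/2$ shows that it is at least

$$
\frac\lambda2(n+n')-\frac{\lambda^2\kappa^2}{2(1-\lambda^2)}.
$$

Start from $n$ particles with condition D, and apply step (i) followed by step (ii). The mean particle numbers in the two steps are $n+1$ and $n+2$. Adding the bounds gives Eq. (4).

For $\lambda=0$ and any non-decreasing confining $V$ with $V(0)=0$, the right side of Eq. (23) is $\langle\int V'(2-\chi_\uparrow-\chi_\downarrow)\,ds\rangle\ge0$. This gives Eq. (5). The hard wall follows by monotone convergence from $V=v\max(z-L,0)^2$ as $v\to\infty$. ∎

## B Proof of Lemma 3

*Selection rule.* Let $w_\alpha\ge0$ be Lipschitz functions of the coordinates, symmetric within each species. The label $\alpha$ may be continuous, in which case sums are integrals. Suppose that, where $\Psi\ne0$, the sum $\sum w_\alpha^2$ is bounded away from zero and

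$$
\sum_\alpha|\nabla w_\alpha|^2\le2D\sum_\alpha w_\alpha^2.
$$

The functions $F_\alpha=w_\alpha/(\sum_\beta w_\beta^2)^{1/2}$ then obey $\sum F_\alpha^2=1$ and $\sum|\nabla F_\alpha|^2\le2D$. The IMS localization formula [16] reads

$$
\sum_\alpha\langle F_\alpha\Psi|H|F_\alpha\Psi\rangle=\langle\Psi|H|\Psi\rangle+\tfrac12\Big\langle\Psi\Big|\sum_\alpha|\nabla F_\alpha|^2\Big|\Psi\Big\rangle.
$$

Hence some $F_\alpha\Psi$, once normalized, has energy at most $D$ above that of $\Psi$. We call this a selection at cost $D$. We make such selections on successively smaller scales.

*Conditions at scale $j$.* We first treat version (b). Let $\mathcal M(s)$ be the imbalance of the particles to the left of $s$. Set $R_j=2^j\ell$ and $t_j=\frac12-\frac14\,2^{-j/4}$. At scale $j$ we require a point $y$ such that, wherever the current state is nonzero:

- (P) $\mathcal M\le0$ on at least a fraction $t_j$ of $[y-R_j,y]$, and $\mathcal M\ge1$ on at least a fraction $t_j$ of $[y,y+R_j]$.
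- (Q) At most $2qR_j$ particles lie within distance $3R_j$ of $y$.

Since $\Psi$ has compact support and $M\ge1$, both hold with $y=0$ for large $j$. Assume that they hold at scale $j+1$, and write $R=R_j$.

*Step 1: moving the center.* Divide $[y-2R,y+2R]$ into four blocks of length $R$. Call a block low if $\mathcal M\le0$ on at least a fraction $t_{j+1}$ of it. Call it high if $\mathcal M\ge1$ on at least that fraction.

Every block is low or high, since $t_{j+1}\le\frac12$. By (P), one of the first two blocks is low and one of the last two is high. Hence some low block is immediately followed by a high block.

For each of the three adjacent pairs, let $u_\alpha$ be the fraction of the left block with $\mathcal M\le0$. Let $v_\alpha$ be the fraction of the right block with $\mathcal M\ge1$. Take $w_\alpha=\eta(u_\alpha)\eta(v_\alpha)$, where $\eta$ is 0 below $t_j$, 1 above $t_{j+1}$, and linear in between. Then $\sum w_\alpha^2\ge1$.

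By (Q), both $|\nabla u_\alpha|^2$ and $|\nabla v_\alpha|^2$ are at most $4qR/R^2$. The selection therefore costs at most $C2^{j/2}q/R\le C2^{-j/2}q^2$.

Move $y$ to the common end of the selected pair. Now (P) holds at scale $j$. The center has moved by at most $R$, so at most $4qR$ particles lie within $5R$ of it.

*Step 2: testing the density.* Let $\zeta$ equal 1 on $[-3,3]$ and fall linearly to 0 at $\pm4$. Set $\tilde n=\sum_i\zeta((z_i-y)/R)$. Select between the weights $w$ and $1-w$, where $w$ rises linearly from 0 at $\tilde n=qR$ to 1 at $\tilde n=2qR$ and is constant outside this range. The cost is at most $C/(qR^3)\le C8^{-j}q^2$.

If $w$ is selected, at least $qR$ particles lie within $4R$ of $y$, and we stop in the dense case. Otherwise (Q) holds at scale $j$, and we continue. If (Q) is reached at $j=0$, we stop in the dilute case. The costs of all these steps sum to at most $Cq^2$.

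*Step 3: placing the walls.* Choose two sets $J$ and $J'$ as follows.

- In the dense case, $J=[y-5R,y-4R]$ and $J'=[y+4R,y+5R]$.
- In the dilute case, $R=\ell$, and $J$ and $J'$ are the two sets in (P).

Each set lies in a fixed block of length $R$. The particles divide that block into at most $5qR$ gaps. The set is a union of such gaps, of total length at least $R/4$.

For $s\in J$, let $w_s$ be the distance from $s$ to the nearest particle or end of the block. Put $w_s=0$ otherwise. Membership of $s$ in $J$ changes only when a particle passes through $s$. Thus $w_s$ is Lipschitz in the coordinates, with $|\nabla w_s|\le1$. A gap of length $l$ contributes $l^3/12$ to $\int w_s^2\,ds$, so

$$
\int w_s^2\,ds\ge\frac{(R/4)^3}{12(5qR)^2},\qquad\int|\nabla w_s|^2\,ds\le R.
$$

Selecting $s$ therefore costs at most $Cq^2$, and the selected state vanishes when a particle is at $s$. Select $s'$ from $J'$ in the same way, and put $I=[s,s']$. Components with different $(k,m)$ in $I$ are now decoupled, and we keep the one of lowest energy.

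In the dense case, $k\ge qR\ge q\ell$ and $L\le10R$. In the dilute case, $k\le2q\ell$ by (Q), and $m=\mathcal M(s')-\mathcal M(s)\ge1$.

For version (a), keep $y=0$ and omit (P) and Step 1. In the dilute case, use $J=[-2\ell,-\ell]$ and $J'=[\ell,2\ell]$. ∎

## C Estimates near the impurity

### C.1 Proof of Eq. (14)

Fix $g$ and the particle numbers. Write $H-\epsilon_G=H_0-U$, where $U\ge0$ is the attraction. For large $G$, the operator $H_0$ dominates the spin-up kinetic energy. The one-dimensional Sobolev inequality then gives $U\le\eta H_0+C'/\eta$ for every $\eta>0$, with $C'$ independent of $G$.

Use the exact one-body orbitals in the presence of the impurity. Let $P$ project on determinants in which the bound orbital is filled and all other particles occupy the first $n_b$ remaining orbitals of their species.

The odd orbitals do not depend on $G$, and the even ones are parabolic cylinder functions [17]. As $G\to\infty$, all orbitals except the bound one converge to those of the wall, uniformly and in $L^2$, together with their energies. The density of the bound orbital tends to $\delta(z)$, where the limiting spin-up orbitals vanish. Thus $PH_0P$ and $PUP$ converge to the truncated matrices of the wall problem. Letting $n_b\to\infty$ gives the upper bound in Eq. (14).

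For the lower bound, use

$$
U\le(1+t)PUP+(1+1/t)P^\perp UP^\perp,\qquad t>0.
$$

The resulting $P^\perp$ block is at least $H_0/2-C_t$, with $C_t$ independent of $G$ and $n_b$. Its lowest energy diverges as $G\to\infty$ and then $n_b\to\infty$. The limiting $P$ block is bounded below by the wall energy at coupling $(1+t)g$. Letting $t\to0$ completes the proof. ∎

### C.2 Proof of Eqs. (9), (15) and (20)

Let $a=\alpha/\kappa$, where $\alpha\le1/4$ is a small constant fixed below. At $z=\pm a$, add the boundary term $\frac\kappa2|\psi|^2$ on the outer side and subtract it on the inner side. Then drop continuity at these points, which can only lower the energy. We obtain two outer systems with condition R and a core $[-a,a]$. Let the core hold $k=k_\uparrow+k_\downarrow$ particles.

*Attraction in the core.* On this interval,

$$
|\psi(z)|^2\le\eta\|\psi'\|^2+\Big(\frac1\eta+\frac1{2a}\Big)\|\psi\|^2.\tag{24}
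$$

For $k_\downarrow\ge1$, apply this to each spin-up coordinate with $\eta=1/(8\kappa k_\downarrow)$. The attraction is then at most half the spin-up kinetic energy plus $5\alpha k_\uparrow k_\downarrow^2/a^2$.

*One-body levels.* The remaining one-body energies are

$$
\tfrac14\|\psi'\|^2+G|\psi(0)|^2-\tfrac\kappa2\sum_\pm|\psi(\pm a)|^2\qquad(\uparrow),
$$

$$
\tfrac12\|\psi'\|^2-G|\psi(0)|^2-\tfrac\kappa2\sum_\pm|\psi(\pm a)|^2\qquad(\downarrow).
$$

Under the single constraint $\psi(0)=0$, both are at least $\frac18\|\psi'\|^2$. By the min-max principle, the $j$th excited level of either species is at least $cj^2/a^2$.

The lowest spin-up level is at least $-C/a^2$ by Eq. (24). As $G\to\infty$ it increases to the constrained minimum, so it exceeds $c/a^2$ for large $G$. These constants do not depend on $\alpha$.

The lowest spin-down level is $-p^2/2$, where $p>\max(G,\kappa)$ solves

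$$
(p-G)(p-\kappa)=(p+G)(p+\kappa)e^{-2pa}.
$$

Either $p\le1/a$, or this equation gives $p^2-G^2\le8p^2e^{-2pa}$. Hence $p^2-G^2\le C/a^2$ for all $G\ge0$, and $p^2-G^2\to0$ as $G\to\infty$.

*Energy of the core.* Filling these levels gives a positive term of order $k^3/a^2$. We fix $\alpha$ so small that this term absorbs $5\alpha k_\uparrow k_\downarrow^2/a^2$. Then, for all $G\ge0$,

$$
\mathcal E_{\rm core}\ge-G^2/2+(ck^3-C)\kappa^2.\tag{25}
$$

For large $G$ and $k_\uparrow,k_\downarrow\ge1$, the filled levels other than $-p^2/2$ are positive and sum to at least $ck^3/a^2$. They absorb the attraction term completely. Thus, for large $G$,

$$
\mathcal E_{\rm core}\ge-p^2/2+\kappa^2k/2\quad(k_\downarrow\ge1),\qquad\mathcal E_{\rm core}\ge0\quad(k_\downarrow=0).\tag{26}
$$

*Equation (15).* An outer system sees the potential $(z+a)^2/2\ge z^2/2$. Suppose that it holds $n_1$ particles. If both species are present, Eq. (5) and repeated use of Eq. (4) with $\lambda=1/2$ bound its energy below by $cn_1^2-C_g$. If only one is present, the same bound holds for free fermions. Adding Eq. (25) gives Eq. (15).

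*Equation (9).* In a box, an outer system with $k_1$ particles has energy at least $\pi^2\max(k_1-2,0)^3/(96L^2)$. This follows from Eqs. (5) and (8), or from the free levels if only one species is present. Adding Eq. (25) and using $\kappa L\ge1$ gives Eq. (9).

*Equation (20).* Consider an untrapped state with $M=0$ at large $G$, and use Eqs. (6) and (26).

- If $k_\downarrow=0$, the energy is non-negative.
- If $k_\downarrow\ge1$ and $k\ge2$, it is at least $-p^2/2+\kappa^2$.
- If the core holds just one spin-down fermion, the outer systems are imbalanced and contribute at least $\kappa^2/2$. The total is again at least $-p^2/2+\kappa^2$.

Since $p^2-G^2\to0$, Eq. (20) follows. ∎

## References

[1] A. V. Balatsky, I. Vekhter and J.-X. Zhu, Rev. Mod. Phys. **78**, 373 (2006).

[2] L. Rammelmüller, D. Huber, M. Čufar, J. Brand, H.-W. Hammer and A. G. Volosniev, *Magnetic impurity in a one-dimensional few-fermion system*, arXiv:2204.01606.

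[3] P. R. Pasnoori, N. Andrei, C. Rylands and P. Azaria, *Rise and fall of Yu-Shiba-Rusinov bound-states in charge conserving s-wave one-dimensional superconductors*, arXiv:2111.05909.

[4] P. Kattel, A. Zhakenov and N. Andrei, *Thermodynamics in a split Hilbert space: Quantum impurity at the edge of a one-dimensional superconductor*, arXiv:2508.19330.

[5] C. P. Moca et al., *Spectral properties of fractionalized Shiba states*, arXiv:2412.14627.

[6] T. G. Backert et al., *Effective theory for strongly attractive one-dimensional fermions*, arXiv:2412.05915.

[7] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[8] G.-S. Tian and L.-H. Tang, Phys. Rev. B **58**, 12333 (1998).

[9] M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).

[10] X.-W. Guan, M. T. Batchelor and C. Lee, Rev. Mod. Phys. **85**, 1633 (2013).

[11] J. Have, H. Kovařík, T. G. Pedersen and H. D. Cornean, *On the existence of impurity bound excitons in one-dimensional systems with zero range interactions*, arXiv:1701.04302.

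[12] G. Zürn et al., Phys. Rev. Lett. **111**, 175302 (2013).

[13] J. Warren, Electron. J. Probab. **12**, 573 (2007).

[14] B. S. Shastry, Phys. Rev. Lett. **56**, 2453 (1986).

[15] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and T. Østergaard Sørensen, Ann. Henri Poincaré **2**, 77 (2001).

[16] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[17] T. Busch, B.-G. Englert, K. Rzążewski and M. Wilkens, Found. Phys. **28**, 549 (1998).
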